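\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\newcommand{\one}{\mathbf 1}
\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cL}{\mathcal L}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\midr}{mid}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{Substrate hypergraph circuits and squares:\\
a classification of unique steady states\\
for every enzyme assignment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Joshi and Nguyen proved that if a substrate hypergraph is a cycle, then each of
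its Henri--Michaelis--Menten realizations is injective and persistent and has
exactly one positive steady state in each positive compatibility class, however
the enzymes are shared. They asked which hypergraphs have this uniqueness
property. We answer the question. For every hypergraph, the uniqueness property
implies all the other conclusions of their theorem, and it is decided by a
finite test. When each reaction has two different sides, we determine the
hypergraphs explicitly. Up to inessential catalysts they form two families.
\emph{Circuits} have a single ray of currents once parallel reactions are merged,
and every set of substrates that meets all their reactant complexes supports a
nonnegative conservation law. \emph{Squares} are an exceptional family modeled
on $A+B\rightleftarrows A'+B'$, $A+B'\rightleftarrows A'+B$. In both families a
substrate may have several producers and several consumers.
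\end{abstract}

\section{Introduction}\label{sec:intro}

A model of a modification pathway usually has to be built before one knows which
steps compete for the same enzyme. Such competition can create multiple steady
states~\cite{FW}, so it is useful to know when the substrate reactions alone
rule this out.

Following Joshi and Nguyen~\cite{JN}, we record the substrate reactions
$\rho\colon t_\rho\to h_\rho$ in a \emph{substrate hypergraph} $\cH$, with
incidence matrix $M$. An \emph{enzyme assignment} gives each reaction an enzyme
or none, and one enzyme may serve several reactions. The
\emph{Henri--Michaelis--Menten (HMM) realization} of the assignment is the
mass-action system made of the modules
\begin{equation}\label{eq:module}
 E+t_\rho\;\rightleftarrows\;C_\rho\;\longrightarrow\;E+h_\rho .
\end{equation}
A compatibility class is \emph{positive} if it meets the open orthant. Consider
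three properties of a realization with given rate constants.
\begin{enumerate}
\item[(P1)] Each positive class has exactly one steady state, and this steady
 state is positive.
\item[(P2)] Each trajectory in a positive class is positive at all positive
 times and has no $\omega$-limit point on the boundary of the orthant.
\item[(P3)] The vector field is injective on the positive part of each class.
\end{enumerate}
The main theorem of~\cite{JN} establishes (P1)--(P3), for all assignments and
rate constants, when $\cH$ is a \emph{cycle}, and \cite[Theorem~8.5]{JN} does so
for \emph{weighted cycles}. Both hypotheses require strong connectivity and
allow each substrate only one producer and one consumer. They exclude, for
instance, two phosphorylations that draw on the same ATP:
\begin{equation}\label{eq:atp}
 X+\mathrm{ATP}\to X_p+\mathrm{ADP},\quad
 X_p+\mathrm{ATP}\to X_{pp}+\mathrm{ADP},\quad
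 X_{pp}\to X,\quad \mathrm{ADP}\to\mathrm{ATP}.
\end{equation}

Call $\cH$ \emph{unistationary} if, for every enzyme assignment and all positive
rate constants, each positive class contains exactly one positive steady state.
The first open problem of~\cite[Section~9]{JN} is to characterize these
hypergraphs.

The answer uses the following terms. The hypergraph is \emph{consistent} if
$\ker M$ contains a positive vector, and \emph{conservative} if
$\ker M^{\mathsf T}$ does. A \emph{pool} is a nonzero nonnegative vector in
$\ker M^{\mathsf T}$. A \emph{transversal} is a set of substrates that meets
every tail $t_\rho$. The \emph{transversal condition} is
\begin{equation}\tag{T}\label{eq:T}
 \text{every transversal contains the support of a pool.}
\end{equation}
When the tails are distinct, a \emph{circuit} is a consistent, conservative
hypergraph that satisfies \eqref{eq:T} and $\dim\ker M=1$. In general, a circuit
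may also have parallel reactions at those tails that hold the least of every
pool. The basic \emph{square} is
\begin{equation}\label{eq:square}
 A+B\rightleftarrows A'+B',\qquad A+B'\rightleftarrows A'+B .
\end{equation}
The \emph{core} of $\cH$ is obtained by deleting certain substrates that no
reaction changes; if $M$ has no zero row, the core is $\cH$.
Section~\ref{sec:hypergraph} gives the full definitions.

\begin{theorem}[Main theorem]\label{thm:main}
Let $\cH$ be a substrate hypergraph with $t_\rho\ne h_\rho$ for every reaction.
The following are equivalent:
\begin{enumerate}
\item $\cH$ is unistationary;
\item every HMM realization of $\cH$ satisfies \textup{(P1)--(P3)} for all
 positive rate constants;
\item the core of $\cH$ is a circuit or a square.
\end{enumerate}
\end{theorem}

The condition $t_\rho\ne h_\rho$ is part of the usual definition of a reaction.
The equivalence of the first two statements does not need it. In the next
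theorem $P_\sigma$ is an explicit determinant, defined in~\eqref{eq:Lambda}.

\begin{theorem}[Uniqueness implies injectivity and persistence]\label{thm:general}
For every substrate hypergraph $\cH$ the following are equivalent:
\begin{enumerate}
\item $\cH$ is unistationary;
\item every HMM realization of $\cH$ satisfies \textup{(P1)--(P3)} for all
 positive rate constants;
\item $\cH$ is consistent and conservative, and no HMM realization, for any rate
 constants, has two positive steady states in one class;
\item $\cH$ is consistent and conservative, and for every assignment $\sigma$
 the polynomial $P_\sigma$ is nonzero and its nonzero coefficients have one sign.
\end{enumerate}
\end{theorem}

\begin{corollary}[Special cases]\label{cor:cases}\leavevmode
\begin{enumerate}
\item If $\dim\ker M=1$, then $\cH$ is unistationary if and only if it is
 consistent, conservative, and satisfies~\eqref{eq:T}.
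\item Suppose that the two sides of each reaction are disjoint, no reaction is
 repeated, and every substrate occurs in a reaction. If $\dim\ker M\ne1$, then
 $\cH$ is unistationary if and only if it is~\eqref{eq:square}, where
 $A,A',B,B'$ are nonempty multisets with disjoint supports.
\item A strongly connected, consistent hypergraph in which each substrate lies
 in the tail of exactly one reaction is unistationary.
\item A directed graph without loops or isolated nodes is unistationary if and
 only if it is a directed cycle, possibly with repeated edges.
\end{enumerate}
\end{corollary}

Part~3 contains the theorems of~\cite{JN} on cycles and weighted cycles, and
removes their hypothesis on producers. Part~1 covers~\eqref{eq:atp}.

Both theorems exploit the freedom to reassign enzymes. Moving a reaction to a
saturated enzyme of its own freezes its flux. This isolates any chosen
coefficient of $P_\sigma$ at actual steady states, so a failure of injectivity
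for one assignment produces multiple steady states for another. Sharing an
enzyme, on the other hand, lets the reaction whose reactants increase most slow
down any other reaction. Uniqueness therefore ties together the fluxes at
opposite vertices of the convex hull of the tails. Once the unchanged substrates
are ignored, this forces the hull to be a simplex or a parallelogram.

\subsection{Related work}\label{sec:related}

\paragraph{Frameworks.}
The setting and the question come from~\cite{JN}, which is the closest earlier
work. Feliu and Wiuf~\cite{FW} studied enzyme sharing in small motifs, and
P\'erez Mill\'an and Dickenstein~\cite{PD} gave structural results for
modification networks with a fixed assignment. In Petri net theory, pools are
P-semiflows, and consistent conservative nets with a one-dimensional kernel are
called mono-T-semiflow. J\'ulvez, Recalde, and Silva~\cite{JRS} studied their
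deadlocks, and Lemma~\ref{lem:block} is a deadlock argument of this kind. The
hypergraphs of Corollary~\ref{cor:cases}(3) are choice-free nets, for which
conservativity and the dimension of the kernel are known~\cite{TCS}.

\paragraph{Injectivity.}
Determinant and sign criteria for the injectivity of a given network are well
established~\cite{CF,SF,MFR,BP}, and $P_\sigma$ is a determinant of that type.
Our witnesses adapt the concordance condition of Shinar and Feinberg~\cite{SF}
and the comparison in~\cite[Proposition~5.3]{JN}. For a single network,
injectivity is strictly stronger than uniqueness. Feliu~\cite{Fe} narrows the
gap by solving the steady-state equations for rate constants, and Conradi,
Feliu, Mincheva, and Wiuf~\cite{CFMW} use the sign of a determinant along the
steady states. Lemma~\ref{lem:orient} uses both ideas. What is new in
Theorem~\ref{thm:general} is that the gap closes when all assignments are
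considered together.

\paragraph{Existence and persistence.}
Siphons were applied to persistence by Angeli, De~Leenheer, and
Sontag~\cite{ADS}. Comparing a positive steady state with a boundary one is an
idea from~\cite{SF}. The use of properness in Lemma~\ref{lem:conservative} is
modeled on the bijectivity theory of M\"uller, Hofbauer, and
Regensburger~\cite{MHR}.

\subsection{Organization}
Sections~\ref{sec:hypergraph} and~\ref{sec:mech} set up the hypergraphs and
their realizations, and Section~\ref{sec:examples} contains examples.
Theorem~\ref{thm:general} is proved in Section~\ref{sec:general}, and
Theorem~\ref{thm:main} and Corollary~\ref{cor:cases} in Section~\ref{sec:class}.
Section~\ref{sec:ext} treats longer mechanisms, and Section~\ref{sec:disc} lists
what remains open.

\section{Substrate hypergraphs, circuits, and squares}\label{sec:hypergraph}

\subsection{Currents, pools, and transversals}
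A substrate hypergraph $\cH=(\cS,\cR)$ has $n$ substrates and $r\ge1$ reactions.
The \emph{tail} $t_\rho$ and \emph{head} $h_\rho$ of a reaction are nonempty
multisets of substrates, viewed as vectors in $\mathbb Z_{\ge0}^{\cS}$. Reactions
may be repeated. The matrices $T$ and $M$ have columns $t_\rho$ and
$h_\rho-t_\rho$. Put
\[
 V=\im M,\qquad s=\dim V,\qquad \tau(\mu)=T^{\mathsf T}\mu\quad(\mu\in\R^{\cS}).
\]
Let $\cT$ be the set of distinct tails, and $\cR(t)$ the set of reactions with
tail $t$. A \emph{current} is a nonnegative vector in $\ker M$. When $\cH$ is
consistent, $v$ denotes a positive current. In that case every nonzero row of
$M$ has a negative entry, so its substrate lies in a tail. We write $a\sim b$ if
$a$ and $b$ have the same sign ($+$, $0$, or $-$) in each coordinate, and
$y=y^+-y^-$ for the decomposition into positive and negative parts.

By Stiemke's theorem, $\cH$ is conservative exactly when $V$ contains no nonzero
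nonnegative vector. Gordan's theorem says that a subspace contains a vector
positive on a nonempty index set $Z$ exactly when its orthogonal complement has
no nonzero nonnegative vector supported in $Z$. Hence \eqref{eq:T} is equivalent
to
\begin{equation}\label{eq:Tdual}
 \text{for each $y\in V$, some tail contains no substrate $X$ with $y_X>0$.}
\end{equation}

\begin{lemma}[Blocking]\label{lem:block}
Let $\cH$ be conservative, and suppose that no nonzero current is supported in
$\cR'\subset\cR$. Then there is $d=M\xi$, with $\xi$ supported in $\cR'$, such
that the tail of every reaction in $\cR'$ contains a substrate $X$ with $d_X<0$.
\end{lemma}
\begin{proof}
Consider the polyhedron of vectors $\xi\ge0$ supported in $\cR'$ with
$\one+M\xi\ge0$. A recession direction $\xi$ has $M\xi\ge0$, hence $M\xi=0$,
hence $\xi=0$. So $\sum_\rho\xi_\rho$ attains a maximum. At a maximizer, each
$\rho\in\cR'$ has a substrate $X$ with $(M\xi)_X=-1$ and $M_{X,\rho}<0$, since
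otherwise $\xi_\rho$ could be increased. This $X$ lies in $t_\rho$.
\end{proof}

\subsection{Circuits, squares, and cores}
In both families, reactions with the same tail are parallel: there are vectors
$b_t$ and numbers $\alpha_\rho>0$ with
\begin{equation}\label{eq:parallel}
 h_\rho-t_\rho=\alpha_\rho b_t\qquad(t\in\cT,\ \rho\in\cR(t)).
\end{equation}

\begin{definition}[Circuit]\label{def:circuit}
A substrate hypergraph is a \emph{circuit} if:
\begin{enumerate}
\item[(C1)] \eqref{eq:parallel} holds, and the space of linear relations among
 the $b_t$ is spanned by one relation with all coefficients positive;
\item[(C2)] it is conservative and satisfies \eqref{eq:T};
\item[(C3)] whenever $|\cR(t)|\ge2$, we have $p\cdot t\le p\cdot t'$ for every
 pool $p$ and every tail $t'$.
\end{enumerate}
\end{definition}

\begin{definition}[Square]\label{def:square}
A substrate hypergraph is a \emph{square} if there are multisets $A,A',B,B',U$,
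the first four nonempty, whose supports partition $\cS$, such that the distinct
tails are
\[
 t_1=A+B+U,\quad t_{-1}=A'+B'+U,\quad t_2=A+B'+U,\quad t_{-2}=A'+B+U,
\]
and \eqref{eq:parallel} holds with $b_{t_{-i}}=-b_{t_i}$, where $b_{t_1},b_{t_2}$
is a basis of $\operatorname{span}\{A-A',B-B'\}$.
\end{definition}

Given \eqref{eq:parallel}, put $z[t]=\sum_{\rho\in\cR(t)}\alpha_\rho z_\rho$.
Then
\begin{equation}\label{eq:kernel}
 Mz=0\iff
 \begin{cases}
 (z[t])_{t\in\cT}\text{ is a multiple of a fixed positive vector}&\text{(circuit)},\\
 z[t_1]=z[t_{-1}]\text{ and }z[t_2]=z[t_{-2}]&\text{(square)}.
 \end{cases}
\end{equation}
So both families are consistent. In a square, each substrate of $U$ supports a
pool, as does each pair taken from $A$ and $A'$, or from $B$ and $B'$. Every
transversal contains one of these sets. Thus squares are conservative and
satisfy~\eqref{eq:T}. Differences of their tails lie in $V$, so $p\cdot t$ is
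independent of the tail $t$ for each pool $p$.

\begin{definition}[Core]\label{def:core}
A \emph{spectator} is a substrate whose row in $M$ is zero. It is
\emph{removable} if $z_\rho\sim z_\eta$ for all $z\in\ker M$ and all reactions
$\rho,\eta$ in which it occurs. The \emph{core} of $\cH$ is obtained by deleting
all removable spectators from $\cS$ and from all tails and heads.
\end{definition}

For example, a spectator that occurs in at most one reaction is removable.
Deleting spectators does not affect $\ker M$, consistency, or conservativity.

\section{Henri--Michaelis--Menten realizations}\label{sec:mech}

\subsection{Mass-action kinetics and compatibility classes}
An assignment is a map $\sigma\colon\cR\to\{0,1,\dots,m\}$, where $0$ means
enzyme-free. Put $\cR_a=\sigma^{-1}(a)$. We allow unused enzymes; they are
constant species and affect none of our statements. A state is $u=(x,e,c)$, the
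concentrations of substrates, free enzymes, and intermediates, and we set
$e_0=1$. With positive binding, unbinding, and catalytic rate constants
$k_\rho^+,k_\rho^-,k_\rho$, and with $J_\rho=k_\rho c_\rho$, the
modules~\eqref{eq:module} give
\begin{equation}\label{eq:ode}
 \dot c_\rho=k_\rho^+e_{\sigma(\rho)}x^{t_\rho}-(k_\rho^-+k_\rho)c_\rho,\qquad
 \dot x=MJ-T\dot c,\qquad \dot e_a=-\sum_{\rho\in\cR_a}\dot c_\rho .
\end{equation}
The steady states are the solutions of
\begin{equation}\label{eq:ss}
 MJ=0,\qquad J_\rho=k_\rho c_\rho=k_\rho^*e_{\sigma(\rho)}x^{t_\rho},
 \qquad\text{where } k_\rho^*=\frac{k_\rho k_\rho^+}{k_\rho^-+k_\rho}.
\end{equation}
All positive vectors $k,k^*$ occur. Hence, if $\cH$ is consistent, any positive
state is a steady state for suitable rate constants.

Two states are compatible exactly when they have the same enzyme totals
$\bar e_a=e_a+\sum_{\rho\in\cR_a}c_\rho$ and the same value of $\bar x=x+Tc$
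modulo $V$ \cite[Lemma~3.2]{JN}. Any $\bar x>0$ and $\bar e>0$ define a positive
class, as one sees by taking $c>0$ small. If $\cH$ is conservative, all classes
are compact.

\subsection{Witnesses}
\begin{definition}[Witness]\label{def:witness}
A \emph{witness} for $\cH$ consists of an assignment $\sigma$ and vectors
$\mu,y\in\R^{\cS}$, $w,z\in\R^{\cR}$, $\theta\in\R^m$, with $(\mu,\theta)\ne0$,
such that, setting $\theta_0=0$,
\begin{gather}
 Mz=0,\qquad y+Tw\in V,\qquad y\sim\mu,\label{eq:W1}\\
 w_\rho\sim z_\rho\sim\tau_\rho(\mu)-\theta_{\sigma(\rho)}\quad(\rho\in\cR),
 \qquad \theta_a\sim\sum_{\rho\in\cR_a}w_\rho\quad(1\le a\le m).\label{eq:W2}
\end{gather}
It is \emph{plain} if $z=0$ or $z$ has no zero entry.
\end{definition}

\begin{lemma}\label{lem:inj}
If $\cH$ has no witness, every HMM realization satisfies \textup{(P3)}.
\end{lemma}
\begin{proof}
Suppose the vector field agrees at two compatible positive states, and let
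$\Delta$ denote the change from one to the other. Put $y=\Delta x$,
$w=\Delta c$, $z=\Delta J$, $\mu=\Delta\log x$, and $\theta=-\Delta\log e$.
By~\eqref{eq:ode}, $Mz=0$, and both $z_\rho$ and
$\Delta(e_{\sigma(\rho)}x^{t_\rho})$ are positive multiples of $w_\rho$.
Together with compatibility this gives \eqref{eq:W1} and~\eqref{eq:W2}. So
$(\mu,\theta)=0$. Then $w=0$, and the states coincide.
\end{proof}

\section{Examples}\label{sec:examples}

\begin{example}[A shared donor]
In~\eqref{eq:atp}, $\ker M$ is spanned by $(1,1,1,2)$, and $X+X_p+X_{pp}$ and
$\mathrm{ATP}+\mathrm{ADP}$ are pools. A transversal contains $X_{pp}$ and ADP,
and it contains ATP or both $X$ and $X_p$. So \eqref{eq:atp} is a circuit.
\end{example}

\begin{example}[Branching]
The hypergraph $A\to B+C$, $B\to D$, $C\to D$, $2D\to A$ is unistationary by
Corollary~\ref{cor:cases}(3), although $D$ has two producers. The hypergraph
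$A\to B$, $A\to C$, $B+C\to2A$ is not unistationary, because the transversal
$\{A,B\}$ supports no pool.
\end{example}

\begin{example}[A negative feedback loop]
The four reactions
\[
 A+B\to A'+B,\quad A'+B'\to A+B',\quad A+B'\to A+B,\quad A'+B\to A'+B'
\]
form a square. Like~\eqref{eq:square}, this hypergraph is unistationary although
its cone of currents has dimension two.
\end{example}

\begin{example}[A second kinase]
The cycle $X+\mathrm{ATP}\to X_p+\mathrm{ADP}$, $X_p\to X$,
$\mathrm{ADP}\to\mathrm{ATP}$ is~\cite[Example~4.2]{JN}. Number its reactions
$1,2,3$, and add a copy $1'$ of reaction~$1$. Conditions (C1) and (C2) still
hold, but (C3) fails for the pool $X+X_p$. Let one enzyme catalyze $1'$ and $3$,
and let $1$ and $2$ be enzyme-free. In the order $1,1',2,3$ take
\[
 k=\bigl(1,\tfrac1{12},\tfrac12,\tfrac1{18}\bigr),\qquad
 k^*=\bigl(\tfrac1{16},\tfrac1{64},\tfrac12,\tfrac12\bigr).
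\]
In the order $X,X_p,\mathrm{ATP},\mathrm{ADP},E,C_1,C_{1'},C_2,C_3$, both
\[
 (1,4,16,1,4,1,12,4,36)\qquad\text{and}\qquad(4,5,8,5,1,2,6,5,45)
\]
satisfy~\eqref{eq:ss}. Both have protein total $22$, nucleotide total $66$, and
enzyme total $52$.
\end{example}

\section{Existence, uniqueness, and persistence}\label{sec:general}

\subsection{Uniqueness implies injectivity}
Fix an $s\times r$ matrix $M'$ with $\ker M'=\ker M$ and an $(n-s)\times n$
matrix $W$ with $\ker W=V$. For an assignment $\sigma$, put
$\nu_\rho=\tau_\rho(\mu)-\theta_{\sigma(\rho)}$. Let $P_\sigma(J,u)$ be the
determinant of the linear map
\begin{equation}\label{eq:Lambda}
 \Lambda_\sigma\colon(\mu,\theta)\longmapsto
 \Bigl(M'(J\nu),\ \ W\bigl(x\mu+T(c\nu)\bigr),\ \
 \bigl(e_a\theta_a-\textstyle\sum_{\rho\in\cR_a}c_\rho\nu_\rho\bigr)_{a=1}^m\Bigr)
\end{equation}
of $\R^{n+m}$. Here products of vectors are coordinatewise, and $J$ and
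$u=(x,e,c)$ are independent variables. Write $P_0$ for the polynomial of the
enzyme-free assignment.

Each $x_X$ and each $e_a$ occurs linearly in a single column. The pair
$(J_\rho,c_\rho)$ occurs linearly in a summand of rank at most one, whose rows
are multiples of $\nu_\rho$. So every monomial of $P_\sigma$ is squarefree, and
none contains both $J_\rho$ and $c_\rho$. Each monomial has degree $s$ in $J$.
The coefficient of $e_1\cdots e_m$ in $P_\sigma$ is $P_0$.

A witness gives a zero of $P_\sigma$ at a positive point. Indeed, $(\mu,\theta)$
lies in the kernel of $\Lambda_\sigma$ when
\begin{equation}\label{eq:zero}
 J=z/\nu,\qquad c=w/\nu,\qquad x=y/\mu,\qquad
 e_a=\Bigl(\sum_{\rho\in\cR_a}w_\rho\Bigr)\Big/\theta_a,
\end{equation}
with $0/0$ read as $1$.

For consistent $\cH$, let $\mathcal D$ be the convex set of pairs $(J,u)$ with
$J$ a positive current and $u$ a positive state. Define
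\[
 \Phi_\sigma(J,u)=\bigl(\log k,\ \log k^*,\ W(x+Tc),\ \bar e\bigr),\qquad
 k_\rho=\frac{J_\rho}{c_\rho},\quad
 k_\rho^*=\frac{J_\rho}{e_{\sigma(\rho)}x^{t_\rho}} .
\]
The source $\mathcal D$ and the target both have dimension $2r+n-s+m$.
By~\eqref{eq:ss}, the fibers of $\Phi_\sigma$ are the sets of positive steady
states with given rate constants in a given class.

\begin{lemma}\label{lem:orient}
If $\Phi_\sigma$ is injective, it is a homeomorphism onto an open set. In that
case $P_\sigma$ is not identically zero on $\mathcal D$ and does not take both
signs there.
\end{lemma}
\begin{proof}
The first assertion is invariance of domain. A homeomorphism of a connected open
set has constant local degree, so the Jacobian determinant of $\Phi_\sigma$ does
not take both signs. By Sard's theorem it is not identically zero.

Extend $\Phi_\sigma$ to all $J>0$ and append the component $M'J$. In linear
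coordinates on the source that include $M'J$, the Jacobian determinant of the
extended map on $\mathcal D$ equals that of $\Phi_\sigma$, up to a fixed sign.
The functions $(\log k,\log k^*,\log x,-\log e)$ are also global coordinates on
the source. With $k,k^*$ fixed, a variation $(\mu,\theta)$ of $(\log x,-\log e)$
changes both $\log J_\rho$ and $\log c_\rho$ by $\nu_\rho$. In these coordinates
the Jacobian is therefore block triangular, with determinant $\pm P_\sigma$. So
the Jacobian determinant of $\Phi_\sigma$ is $P_\sigma$ times a continuous
function without zeros.
\end{proof}

\begin{proposition}[Isolating a coefficient]\label{prop:coeff}
Let $\cH$ be consistent, and let $\Phi_\sigma$ be injective for every $\sigma$.
Then every $P_\sigma$ is nonzero, and its nonzero coefficients have one sign.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:orient} there is $\epsilon=\pm1$ with $\epsilon P_0>0$ at some
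point of $\mathcal D$. Taking all $e_a$ equal and large, we see that each
$\epsilon P_\sigma$ is positive somewhere on $\mathcal D$. Hence
\begin{equation}\label{eq:weaksign}
 \epsilon P_\sigma\ge0\ \text{ on }\mathcal D\qquad\text{for every }\sigma .
\end{equation}

Let $\gamma J^Iu^Q$ be a term of $P_\sigma$, where $I$ is a set of $s$ reactions,
$Q$ is a set of species, and superscripts denote products over these sets. Put
\[
 F=\{\rho\in\cR:\rho\notin I,\ C_\rho\notin Q\}.
\]
Form $\sigma'$ by moving each $\rho\in F$ to a new enzyme of its own, with
variables $e_\rho$ and $\theta_\rho$. In $\Lambda_{\sigma'}$ set
$J_\rho=e_\rho=0$ for $\rho\in F$. The row of the new enzyme of $\rho$ becomes
$-c_\rho\nu_\rho=c_\rho(\theta_\rho-\tau_\rho(\mu))$. Use it to eliminate
$c_\rho\nu_\rho$ from the rows of $W$. After this, $\theta_\rho$ occurs only in
its own row, and the old rows are those of $\Lambda_\sigma$ with $J_F=c_F=0$.
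Thus
\[
 P_{\sigma'}\big|_{J_F=0,\;e_F=0}=c^F\,P_\sigma\big|_{J_F=0,\;c_F=0},
\]
and $\gamma J^Iu^Qc^F$ is a term of $P_{\sigma'}$.

Now regard $P_{\sigma'}$ as a polynomial in the state variables alone. The
monomial $u^Qc^F$ contains $c_\rho$ for every $\rho\notin I$. Its coefficient
therefore involves only the $s$ variables $J_\rho$ with $\rho\in I$, and so it
equals $\gamma J^I$. Take $J=v$, set the variables of $u^Qc^F$ equal to $L$, and
set the other state variables equal to $1/L$. As $L\to\infty$ this monomial
dominates all other squarefree monomials. By~\eqref{eq:weaksign} for $\sigma'$,
$\epsilon\gamma\ge0$.
\end{proof}

\subsection{Conservation}
\begin{lemma}\label{lem:conservative}
A unistationary hypergraph is consistent and conservative.
\end{lemma}
\begin{proof}
Consistency follows from~\eqref{eq:ss}. Suppose that $V$ contains a nonzero
$d\ge0$. Let $\sigma$ give each reaction its own enzyme, and for $L>0$ take
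\[
 J=c=v,\qquad x=\one+Ld,\qquad e_\rho=x^{-t_\rho}.
\]
Along this curve $k$, $k^*$, and $W(x+Tc)$ are constant, and each enzyme total
$v_\rho+x^{-t_\rho}$ tends to a positive limit as $L\to\infty$. The limiting
totals define a positive class, which contains a positive steady state. So the
image of the curve under $\Phi_\sigma$ converges to a point of
$\Phi_\sigma(\mathcal D)$. By Lemma~\ref{lem:orient} the curve itself converges.
But $x$ is unbounded.
\end{proof}

\subsection{Boundary exclusion and persistence}
A \emph{siphon} is a nonempty set of species that meets the reactant side of
every reaction whose product side it meets. We use three known facts about
mass-action systems; see \cite[Propositions~5.4 and~5.5]{ADS} and
\cite[Lemmas~5.6, 5.9, and~5.11]{JN}.
\begin{enumerate}
\item[(F1)] The face of the orthant on which a siphon vanishes is forward
 invariant.
\item[(F2)] A nonempty compact convex forward invariant set contains a steady
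 state.
\item[(F3)] If a compact positive class has no boundary steady state, its
 trajectories satisfy (P2).
\end{enumerate}
The last follows from the first two, because the zero set of a boundary
$\omega$-limit point is a siphon, as is a nonempty zero set that a trajectory
keeps over a time interval.

\begin{lemma}\label{lem:siphon}
Let $\cH$ be consistent and conservative, with no witness. Then every siphon
$Z\subset\cS$ of $\cH$ contains the support of a pool.
\end{lemma}
\begin{proof}
Otherwise some $d\in V$ is positive on $Z$. Choose $\bar x>0$ with $\bar x\ge d$
and $\bar x=d$ on $Z$. In the enzyme-free realization, the class defined by
$\bar x$ is positive and contains $(\bar x-d,0)$. Choose a positive point $(x,c)$
of this class, and rate constants that make it a steady state. The set
$Z\cup\{C_\rho:t_\rho\text{ meets }Z\}$ is a siphon of the realization. By (F1)
and (F2), the class also contains a steady state $(\hat x,\hat c)$ with
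$\hat x=0$ on $Z$.

Put $y=x-\hat x$, $w=c-\hat c$, and $z_\rho=k_\rho w_\rho$. Let
$\mu_X=\log(x_X/\hat x_X)$ if $\hat x_X>0$, and $\mu_X=L$ otherwise. If
$\hat x^{t_\rho}>0$, then $w_\rho\sim\tau_\rho(\mu)$ by~\eqref{eq:ss}. If
$\hat x^{t_\rho}=0$, then $w_\rho=c_\rho>0$, and $\tau_\rho(\mu)>0$ for large
$L$. This is a witness, a contradiction.
\end{proof}

\begin{proposition}\label{prop:P123}
Let $\cH$ be consistent and conservative, with no witness. Then every HMM
realization satisfies \textup{(P1)--(P3)}.
\end{proposition}
\begin{proof}
Consider a steady state in a positive class. Every $e_a$ is positive, since
$e_a=0$ would give $\bar e_a=0$ by~\eqref{eq:ss}. Let $Z$ be the zero set of $x$.
Then $J_\rho$ and $c_\rho$ vanish exactly when $t_\rho$ meets $Z$. For $X\in Z$,
row $X$ of $MJ=0$ reads $\sum_\rho h_\rho(X)J_\rho=0$. So $Z$, if nonempty, is a
siphon of $\cH$ and supports a pool $p$. Then $p\cdot(x+Tc)=0$, which is
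impossible in a positive class. Hence $Z$ is empty and the steady state is
positive.

The classes are compact, so (F2) gives existence and (F3) gives (P2).
Lemma~\ref{lem:inj} gives (P3), and with it uniqueness.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Lemma~\ref{lem:conservative} gives $1\Rightarrow3$, and
Proposition~\ref{prop:coeff} gives $3\Rightarrow4$. Under~4 no $P_\sigma$ has a
positive zero, so by~\eqref{eq:zero} there is no witness.
Proposition~\ref{prop:P123} then gives~2, which implies~1.
\end{proof}

The proof also shows that
\begin{equation}\label{eq:criterion}
 \cH\text{ is unistationary}\iff
 \cH\text{ is consistent, conservative, and has no witness.}
\end{equation}

\section{The classification}\label{sec:class}

\subsection{Circuits and squares have no witness}

\begin{lemma}[Deleting spectators]\label{lem:spect}
Let $\cH'$ be obtained from $\cH$ by deleting some spectators.
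\begin{enumerate}
\item A plain witness for $\cH'$ extends to a plain witness for $\cH$.
\item If the deleted spectators are removable, a witness for $\cH$ restricts to
 a witness for $\cH'$.
\end{enumerate}
\end{lemma}
\begin{proof}
At a spectator $X$, condition~\eqref{eq:W1} says
$\mu_X\sim y_X=-\sum_\rho t_\rho(X)w_\rho$. For part~1, define $y_X$ by this
formula and let $\mu_X$ be a small positive multiple of it. If $z=0$, then
$\mu_X=0$. Otherwise every $\tau_\rho(\mu)-\theta_{\sigma(\rho)}$ is nonzero and
keeps its sign.

For part~2, a removable $X\in t_\rho$ has $\mu_X\sim-z_\rho$. So dropping the
term $t_\rho(X)\mu_X$ does not change the sign of
$\tau_\rho(\mu)-\theta_{\sigma(\rho)}$. If the restriction of $(\mu,\theta)$ were
zero, then $z$ would be zero, and so would every deleted $\mu_X$.
\end{proof}

\begin{proposition}\label{prop:suff}
A circuit or a square has no witness.
\end{proposition}
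\begin{proof}
Suppose there is a witness, and write $\tau=\tau(\mu)$. We make two
observations. They also hold with all signs reversed, since the negative of a
witness is a witness.
\begin{enumerate}
\item[(a)] If $\tau_\rho=\max\tau>0$, then $z_\rho>0$. Otherwise
 $a=\sigma(\rho)$ has $\theta_a\ge\max\tau>0$. Then $a\ne0$ and $w\le0$ on
 $\cR_a$, contrary to~\eqref{eq:W2}.
\item[(b)] If $\tau\ge0$, then $\theta\ge0$ and $\sum_\rho w_\rho\ge0$. Indeed,
 $\theta_a<0$ would make $w$ positive on $\cR_a$, contrary to~\eqref{eq:W2}. So
 $w$ has a nonnegative sum over the reactions of each enzyme, and
 $w_\rho\sim\tau_\rho$ for enzyme-free $\rho$.
\end{enumerate}

\noindent\emph{Case 1: $\tau\ne0$.}
We may assume $\max\tau>0$. Let the tails $t$ and $t'$ maximize and minimize the
inner product with $\mu$. In a square we can take them to be $t_i$ and $t_{-i}$,
because $t_1+t_{-1}=t_2+t_{-2}$. By~(a), $z[t]>0$, so $z[t']>0$
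by~\eqref{eq:kernel}. Choose $\eta\in\cR(t')$ with $z_\eta>0$. The reversed form
of (a) gives $\min\tau\ge0$, and then (b) gives
$\min\tau=\tau_\eta>\theta_{\sigma(\eta)}\ge0$.

Thus $\{X:y_X>0\}$ is a transversal, and it supports a pool $p$. Let
$\kappa=\min_\rho p\cdot t_\rho\ge0$. We claim that $p\cdot t_\rho=\kappa$
whenever $w_\rho<0$. In a square this holds for every $\rho$. In a circuit
$z[t_\rho]>0$ by~\eqref{eq:kernel}, so $z_\rho<0$ requires $|\cR(t_\rho)|\ge2$,
and (C3) applies. Therefore
\[
 0=p\cdot(y+Tw)\ge p\cdot y+\kappa\sum_\rho w_\rho>0,
\]
a contradiction.

\smallskip\noindent\emph{Case 2: $\tau=0$.}
By (b) and its reversal, $\theta=0$. So $w=0$, and $y$ is a nonzero vector of
$V$. Since $\tau=0$, every tail that meets $\supp y$ contains a substrate with
$y_X>0$. Let $\cR'$ consist of the reactions whose tails miss $\supp y$.
By~\eqref{eq:kernel}, a nonzero current uses all tails of a circuit, or at least
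a pair $t_i,t_{-i}$ of a square. These tails together contain every substrate
with a nonzero row, so no nonzero current is supported in $\cR'$. With $d$ from
Lemma~\ref{lem:block} and small $\varepsilon>0$, the vector
$y-\varepsilon d\in V$ is positive somewhere in every tail. This
contradicts~\eqref{eq:Tdual}.
\end{proof}

\subsection{Constructing witnesses}
Let $\Omega$ be the set of $\mu$ with $\mu\sim y$ for some $y\in V$. It is the
union of the subspaces $DV$ over all diagonal matrices $D$ with positive
diagonal. The letter $D$ denotes such a matrix from now on.

\begin{lemma}\label{lem:T}
A consistent hypergraph with no plain witness satisfies~\eqref{eq:T}. Moreover,
for nonzero $\mu\in\Omega$ the vector $\tau(\mu)$ is not constant, and
$\min\tau(\mu)\le0\le\max\tau(\mu)$.
\end{lemma}
\begin{proof}
Use the enzyme-free assignment. If $d\in V$ is positive on a transversal, so is
$y=d-Tw$ for small $w>0$. Then $\tau(Dy)>0$ for a suitable $D$, and $\mu=Dy$,
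$z=v$ give a plain witness. So \eqref{eq:Tdual} holds. Applied to $\pm y$, it
gives the two inequalities. A constant $\tau(\mu)$ is therefore zero, and this
would give a witness with $w=z=0$.
\end{proof}

Call a pair $\tau,z\in\R^{\cR}$ \emph{admissible} if neither vector has a zero
entry, $\min\tau<0<\max\tau$, and $z$ is positive wherever $\tau$ is maximal and
negative wherever $\tau$ is minimal.

\begin{lemma}[Two enzymes]\label{lem:two}
For an admissible pair there are $\sigma,\theta,w$ that satisfy~\eqref{eq:W2}
with $\tau$ in place of $\tau(\mu)$. This remains true if $w$ is multiplied by a
positive number, or if one entry $w_\zeta$ with $z_\zeta\sim\tau_\zeta$ is
multiplied by a number greater than one.
\end{lemma}
\begin{proof}
Give enzyme~$1$ the reactions where $\tau$ is maximal and those with
$z_\rho<0<\tau_\rho$. Give enzyme~$2$ the reactions where $\tau$ is minimal and
those with $\tau_\rho<0<z_\rho$. Leave the others enzyme-free. Take $\theta_1$
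slightly below $\max\tau$ and $\theta_2$ slightly above $\min\tau$. Take
$w\sim z$, with $|w_\rho|=r$ where $\tau$ is maximal or minimal and $|w_\rho|=1$
elsewhere. Then \eqref{eq:W2} holds. A reaction $\zeta$ with
$z_\zeta\sim\tau_\zeta$ is enzyme-free or has $w_\zeta\sim\theta_{\sigma(\zeta)}$,
which gives the last assertion.
\end{proof}

\subsection{The convex hull of the tails}\label{sec:hull}
In Sections~\ref{sec:hull} and~\ref{sec:weights}, $\cH$ is consistent and
conservative, has no witness, and has $t_\rho\ne h_\rho$ for all $\rho$. Let
$\cH_0$ be obtained by deleting \emph{all} spectators. Its incidence matrix has
no zero row or column. Each column has entries of both signs by conservativity,
so tails and heads remain nonempty. By Lemma~\ref{lem:spect}, $\cH_0$ has no
plain witness. In this subsection all notation refers to $\cH_0$.

Call $\mu\in\Omega$ \emph{generic} if it has no zero entry and the numbers
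$\mu\cdot t$, $t\in\cT$, are distinct and nonzero. Vectors without zero entries
are dense in $V$, and $\Omega$ contains the open orthant of each of them. So
generic vectors are dense in $\Omega$. Define a graph $G$ on $\cT$ by joining
$t$ and $t'$ when some generic $\mu$ is maximal at $t$ and minimal at $t'$. Let
$\cT_1,\dots,\cT_\ell$ be its connected components. By density,
\begin{equation}\label{eq:samecomp}
 \text{for each $\mu\in\Omega$, some $\cT_i$ contains both a maximizer and a
 minimizer of $\mu\cdot t$.}
\end{equation}

\begin{lemma}\label{lem:graph}
For each edge $\{t,t'\}$ of $G$, the row space of $M$ contains a vector that is
nonnegative and nonzero on $\cR(t)$, nonpositive and nonzero on $\cR(t')$, and
zero elsewhere. The vectors of any spanning forest form a basis of the row
space. For every $D$, evaluation on the tails is an isomorphism
\begin{equation}\label{eq:iso}
 DV\longrightarrow\prod_{i=1}^{\ell}\bigl(\R^{\cT_i}/\R\one\bigr).
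\end{equation}
\end{lemma}
\begin{proof}
Let the generic vector $\mu\sim y_0\in V$ define the edge. Suppose some
$z\in\ker M$ is positive on $\cR(t)$ and negative on $\cR(t')$. After adding a
small multiple of $v$, it has no zero entry. The pair $\tau(\mu),z$ is admissible
by Lemma~\ref{lem:T}. Lemma~\ref{lem:two}, with $w$ small and $y=y_0-Tw$, then
gives a plain witness. So no such $z$ exists. By Gordan's theorem the row space
contains a nonzero vector with the stated weak signs and support. It is
orthogonal to $v$, so it is nonzero on both $\cR(t)$ and $\cR(t')$.

The vectors of a forest are linearly independent, as one sees by removing
leaves. Hence $|\cT|-\ell\le s$. If $\mu$ lies in the kernel of~\eqref{eq:iso},
then $\tau(\mu)$ is constant by~\eqref{eq:samecomp}, so $\mu=0$ by
Lemma~\ref{lem:T}. Hence $s\le|\cT|-\ell$, and both remaining claims follow.
\end{proof}

In particular $G$ has no isolated vertex, since $M$ has no zero column.

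\begin{proposition}[Simplex or parallelogram]\label{prop:shape}
One of the following holds for $\cH_0$.
\begin{enumerate}
\item[\textup{(I)}] Condition \textup{(C1)} holds.
\item[\textup{(II)}] There are nonempty multisets $A,A',B,B'$, whose supports
 partition the substrates, such that the tails are $t_1=A+B$, $t_{-1}=A'+B'$,
 $t_2=A+B'$, $t_{-2}=A'+B$. Condition~\eqref{eq:parallel} holds with
 $b_{t_{-i}}=-b_{t_i}$, and $b_{t_1},b_{t_2}$ is a basis of $V$. For each tail,
 some vector of $V$ is positive on its support and negative elsewhere.
\end{enumerate}
\end{proposition}
\begin{proof}
Suppose $\ell=1$. By~\eqref{eq:iso}, $|\cT|=s+1$, and any two tails are the unique
maximizer and the unique minimizer of some $\mu\in V$. So $G$ is complete, and
each tail $t$ is a leaf of some spanning tree. By Lemma~\ref{lem:graph}, the
restrictions of the rows of $M$ to $\cR(t)$ are multiples of one nonnegative
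vector. This vector is positive because $M$ has no zero column, which
proves~\eqref{eq:parallel}. The $s+1$ vectors $b_t$ span $V$, and consistency
gives a positive relation among them. This is~(I).

Now suppose $\ell\ge2$.

\smallskip\noindent\emph{The components are pairs with a common midpoint.}
Fix $D$. For $\mu\in DV$, let $\xi_i$ be the restriction of $t\mapsto\mu\cdot t$
to $\cT_i$, minus its mean. By~\eqref{eq:iso}, the $\xi_i$ range independently
over all vectors of mean zero, and $\mu$ is a linear function of them. Let
$\midr$ denote the average of the maximum and the minimum of a vector, and let
$\midr_i(\mu)$ be this average for $\mu\cdot t$ on $\cT_i$. For $i\ne j$,
\[
 \midr_i(\mu)-\midr_j(\mu)=\sum_{l=1}^{\ell}\varphi_l(\xi_l),
\]
where each $\varphi_l$ is odd and positively homogeneous, and $\varphi_i-\midr$
is linear.

Suppose $\max\xi_l-\min\xi_l=1$ for all $l$. The values of $\mu\cdot t$ on each
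component then span an interval of length one. By~\eqref{eq:samecomp} one of
these intervals contains the others, so they coincide and the sum vanishes.
Replacing a single $\xi_l$ by $-\xi_l$ shows that $\varphi_l(\xi_l)=0$. Hence all
$\varphi_l$ vanish identically. It follows that $\midr_i=\midr_j$ on $DV$, and
that $\midr$ is linear on vectors of mean zero, hence on $\R^{\cT_i}$. If
$|\cT_i|\ge3$, then $\midr$ equals $\frac12$ at two unit vectors and at their
sum, so it is not linear. Thus $\cT_i=\{t_i,t_{-i}\}$ and $\ell=s$. Since $D$ was
arbitrary and $\Omega$ has interior points,
\[
 t_i+t_{-i}=\omega\quad\text{is independent of }i.
\]
Every substrate lies in a tail, so $\omega>0$. By Lemma~\ref{lem:graph},
\eqref{eq:parallel} holds with $b_{t_{-i}}=-b_{t_i}$, and
$b_{t_1},\dots,b_{t_s}$ is a basis of $V$.

\smallskip\noindent\emph{No tail contains another.}
For $0\le\varepsilon\le1$ and nonzero $y\in V$, put
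\[
 F^\varepsilon_i(y)=(y^+-\varepsilon y^-)\cdot(t_i-t_{-i}),\qquad
 F^\varepsilon=(F^\varepsilon_1,\dots,F^\varepsilon_s),
\]
and note that $F^\varepsilon_{-i}=-F^\varepsilon_i$. If $F^\varepsilon(y)=0$,
then $\tau(y^+-\varepsilon y^-)$ is constant. For $\varepsilon>0$ this
contradicts Lemma~\ref{lem:T}. For $\varepsilon=0$ it is also impossible:
$y^+\ne0$ by conservativity, so $\tau(y^+)$ has a positive entry, and it has a
zero entry by~\eqref{eq:Tdual}. So $F^0$ is homotopic to the linear isomorphism
$F^1$ as a map $V\setminus\{0\}\to\R^s\setminus\{0\}$. In particular it is not
null-homotopic.

If $t_i\ge t_j$ with $i\ne j$, where the indices may have either sign, then
\[
 F^0_i(y)-F^0_j(y)=2y^+\cdot(t_i-t_j)\ge0 .
\]
So $F^0$ takes values in a closed half-space with the origin removed. That set
is contractible, a contradiction.

\smallskip\noindent\emph{There are exactly two pairs.}
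Let $y\in V$ have no zero entry. By~\eqref{eq:Tdual} there are tails $t_{-i}$ and
$t_j$ on whose supports $y$ is negative and positive, respectively. These
supports are disjoint, so $t_{-i}+t_j\le\omega$. This says $t_j\le t_i$, and
hence $j=i$. As $\omega>0$, the vector $y$ is positive exactly on $\supp t_i$ and
negative exactly on $\supp t_{-i}$.

Thus $V$ meets at most $2s$ open orthants. It meets at least $2^s$, since it
projects onto some $s$ coordinates. So $s=2$, all four tails arise in this way,
and $t_i,t_{-i}$ have complementary supports. Let $A,B,A',B'$ be the restrictions
of $\omega$ to the common supports of $(t_1,t_2)$, $(t_1,t_{-2})$,
$(t_{-1},t_{-2})$, and $(t_{-1},t_2)$. They are nonempty because no tail contains
another. This is~(II).
\end{proof}

In cases (I) and (II), $\ker M$ is given by the first and second lines
of~\eqref{eq:kernel}. Let $\cL\subset\R^{\cR}$ be the space of vectors $g$ that
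are constant on each $\cR(t)$ and, in case~(II), satisfy
$g_1+g_{-1}=g_2+g_{-2}$, where $g_i$ is the value on $\cR(t_i)$. This space
contains every $\tau(\mu)$ and has dimension $s+1$. By Lemma~\ref{lem:T},
\begin{equation}\label{eq:L}
 \cL=\tau(DV)\oplus\R\one\qquad\text{for every }D.
\end{equation}

\subsection{Spectators and repeated tails}\label{sec:weights}

\begin{lemma}\label{lem:inL}
If $X$ is a spectator of $\cH$ that is not removable, then
$g=(t_\rho(X))_{\rho\in\cR}$ lies in $\cL$.
\end{lemma}
\begin{proof}
We keep the notation of $\cH_0$. Suppose $g\notin\cL$. We shall find
$\mu\in\Omega$ without zero entries, a number $\lambda\ne0$, a vector
$z\in\ker M$, and a reaction $\zeta$ such that, for
$\tau=\tau(\mu)+\lambda g$,
\begin{equation}\label{eq:goal}
 \text{the pair }\tau,z\text{ is admissible},\qquad g_\zeta>0,\qquad
 z_\zeta\sim\tau_\zeta\sim-\lambda .
\end{equation}
This gives a contradiction. Indeed, apply Lemma~\ref{lem:two}, enlarge $w_\zeta$
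until $-g\cdot w\sim\lambda$, and then scale $w$ down. If $\mu\sim y_0\in V$, the
vectors $(\mu,\lambda)$ and $(y_0-Tw,-g\cdot w)$ complete a plain witness for
$\cH_0$ with $X$ restored. It extends to $\cH$ by Lemma~\ref{lem:spect}.

\smallskip\noindent\emph{Case 1: $g$ is not constant on some $\cR(t)$.}
Some $d\in V$ is negative somewhere in every tail other than $t$. This follows
from Lemma~\ref{lem:block} in case~(I), and from the last assertion of~(II) in
case~(II). Rescaling the entries of $d$ and perturbing, we get a generic $\mu$
with $\tau(\mu)<0$ off $\cR(t)$. By Lemma~\ref{lem:T}, $\tau(\mu)>0$ on $\cR(t)$.
We take $|\lambda|$ so small that $\tau$ has these signs too.
By~\eqref{eq:kernel}, for each proper subset of $\cR(t)$ some $z\in\ker M$ is
positive on that subset and negative on all other reactions.

If $g_\zeta>0$ for some $\zeta\notin\cR(t)$, take $\lambda>0$, and let $z$ be
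positive exactly on those reactions of $\cR(t)$ where $g$ is largest. Otherwise
$g$ vanishes off $\cR(t)$. Let $\rho$ maximize $g$. Since $X$ is not removable,
$g_\zeta>0$ for some $\zeta\ne\rho$. Take $\lambda<0$, so that $\tau$ is not
maximal at $\rho$, and let $z$ be positive exactly on $\cR(t)\setminus\{\rho\}$.
In both situations \eqref{eq:goal} holds.

\smallskip\noindent\emph{Case 2: $g$ is constant on each $\cR(t)$.}
Then (II) holds. We may exchange the two pairs of tails, and the two tails within
either pair, renaming $A,A',B,B'$ accordingly. So assume
$g_1+g_{-1}>g_2+g_{-2}$. If $g_2+g_{-2}>0$, arrange that $g_{-2}>0$ and choose
$\zeta\in\cR(t_{-2})$. Otherwise $g$ is positive on some $\cR(t_{\pm1})$ with at
least two elements, since $X$ would be removable by~\eqref{eq:kernel} if it were
not. Arrange that this set is $\cR(t_{-1})$, and choose $\zeta$ in it. In both
situations some $z\in\ker M$ is negative on
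$\cR(t_2)\cup\cR(t_{-2})\cup\{\zeta\}$ and positive elsewhere.

Choose $\lambda>0$ small and $\beta\ne0$ with
$g_2-g_1<2\beta/\lambda<g_{-1}-g_{-2}$. By the last assertion of~(II), there is
$\mu\in\Omega$ without zero entries whose inner products with $A,A',B,B'$ are
$1,-1,\beta,-\beta$. The values of $\tau$ on $t_1,t_2,t_{-1},t_{-2}$ are then
\[
 1+\beta+\lambda g_1\;>\;1-\beta+\lambda g_2\;>\;
 -1-\beta+\lambda g_{-1}\;>\;-1+\beta+\lambda g_{-2}.
\]
The first two are positive and the last two negative. So \eqref{eq:goal} holds.
\end{proof}

Let $\cH^\circ$ be the core of $\cH$. From here on the notation refers to
$\cH^\circ$, which has no plain witness by Lemma~\ref{lem:spect}. By
Lemma~\ref{lem:inL}, it has the same sets $\cR(t)$ as $\cH_0$, and $\tau(\mu)$
lies in $\cL$ for every $\mu$. Vectors of $V$ vanish at spectators, so
\eqref{eq:L} still holds. Every substrate of $\cH^\circ$ lies in a tail.

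\begin{lemma}[Weights of tails]\label{lem:weights}
Suppose that some current $J$ vanishes at $\rho$ and is positive on
$\cR(t_\eta)$. Then $p\cdot t_\rho\le p\cdot t_\eta$ for every pool $p$ of
$\cH^\circ$.
\end{lemma}
\begin{proof}
Suppose $p\cdot t_\rho>p\cdot t_\eta$. For small $\varepsilon>0$, the vector
$z=J-\varepsilon v$ is positive on $\supp J$ and negative elsewhere. Let one
enzyme catalyze $\eta$ and all reactions where $z$ is negative, and leave the
others enzyme-free. Choose $w\sim z$ with $w_\eta=1+\delta$, $w_\rho=-1$, and all
other entries of absolute value $\delta/r$. The sum of $w$ over the reactions of
the enzyme is positive, and $p\cdot Tw<0$ for small $\delta>0$. To get a plain
witness, it is enough to find $y\in V-Tw$ and $D$ such that $\tau(Dy)$ is
positive and is maximal exactly on $\cR(t_\eta)$. We then take $\mu=Dy$, with
$\theta_1$ slightly below that maximum.

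Every $y\in V-Tw$ has $p\cdot y>0$, so $y^+\ne0$. Let $y_0$ minimize $\|y^+\|^2$
on $V-Tw$. The minimum is attained, as it is the squared distance between two
polyhedra. The gradient at $y_0$ is orthogonal to $V$, so $q=y_0^+$ is a pool.
Let $\cR'$ be the zero set of $\tau(q)$. Since $\tau(q)$ is a nonzero nonnegative
element of $\cL$, \eqref{eq:kernel} shows that $\cR'$ supports no nonzero
current. Let $d$ be given by Lemma~\ref{lem:block}. A reaction of $\cR'$ has tail
and head orthogonal to $q$, so $d$ vanishes on $\supp q$. For large $L$, the
vector $y_1=y_0-Ld$ is therefore positive somewhere in every tail. Choose $D$
with $\tau(Dy_1)>0$.

By~\eqref{eq:L} there is $y_2\in V$ with $\tau(Dy_1)+\tau(Dy_2)=\kappa\one$ for
some $\kappa$. Lemma~\ref{lem:T} gives $\max\tau(Dy_2)\ge0$, so $\kappa>0$. The
space $\cL$ contains a vector that is maximal exactly on $\cR(t_\eta)$.
By~\eqref{eq:L} there is an arbitrarily small $y_3\in V$ for which $\tau(Dy_3)$
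has this property. Then $y=y_1+y_2+y_3$ is as required.
\end{proof}

\subsection{Proofs of the main theorem and its corollary}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Statements 1 and 2 are equivalent by Theorem~\ref{thm:general}. If the core is a
circuit or a square, then $\cH$ is consistent and conservative, and it has no
witness by Lemma~\ref{lem:spect} and Proposition~\ref{prop:suff}. So $\cH$ is
unistationary by~\eqref{eq:criterion}.

Conversely, let $\cH$ be unistationary. By~\eqref{eq:criterion},
Sections~\ref{sec:hull} and~\ref{sec:weights} apply. In case~(I) the core
satisfies (C1), and it satisfies (C2) by Lemma~\ref{lem:T}. If
$|\cR(t_\rho)|\ge2$, some current vanishes at $\rho$ only. So
Lemma~\ref{lem:weights} gives (C3), and the core is a circuit.

In case~(II), Lemma~\ref{lem:weights} applies whenever $\rho$ and $\eta$ belong
to different pairs of tails. Hence each pool has the same inner product with all
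four tails of the core. By conservativity the pools span $V^\perp$, so
differences of tails lie in $V$. In particular the spectators form the same
multiset $U$ in all four tails. The independent vectors $A-A'$ and $B-B'$ are
differences of tails, so they span $V$. The core is a square.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:cases}]
1. The conditions are necessary by \eqref{eq:criterion} and Lemma~\ref{lem:T}.
Suppose they hold. If a reaction $\rho$ shared its tail with another reaction,
Lemma~\ref{lem:block} for $\cR\setminus\{\rho\}$ would
contradict~\eqref{eq:Tdual}. So the tails are distinct and $\cH$ is a circuit.
Apply Proposition~\ref{prop:suff} and~\eqref{eq:criterion}.

2. There are no spectators, and each tail is the negative part of its reaction
vector. In a circuit, two reactions with the same tail would therefore coincide,
so $\dim\ker M=1$. In a square, each of the four tails is the negative part of
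exactly one vector of $\operatorname{span}\{A-A',B-B'\}$, and these four vectors
give~\eqref{eq:square}. Apply Theorem~\ref{thm:main}.

3. Let $y=M\xi$. After subtracting a multiple of $v$ from $\xi$, we have
$\xi\le0$ and $\xi_\rho=0$ for some $\rho$. For $X\in t_\rho$ this gives
$y_X=\sum_\eta h_\eta(X)\xi_\eta\le0$, which proves~\eqref{eq:Tdual}. If also
$y\ge0$, then $\xi_\eta=0$ whenever $h_\eta$ meets $t_\rho$, and strong
connectivity propagates this to $\xi=0$. So $\cH$ is conservative and
$\ker M=\R v$. Apply part~1.

4. There are no spectators, and the graph is not a square. If it is a circuit,
all edges leaving a node have the same head. By consistency it is a disjoint
union of directed cycles, up to repeated edges, and by (C1) there is only one
cycle. Conversely, for such a graph the only transversal is $\cS$ and the pools
are constant vectors, so it is a circuit.
\end{proof}

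\section{Extensions}\label{sec:ext}
As for cycles~\cite[Proposition~8.6]{JN}, the conclusions do not depend on having
exactly one intermediate per reaction.

\begin{proposition}[Chains and direct reactions]
Let the core of $\cH$ be a circuit or a square, and fix any enzyme assignment.
Realize each reaction by a chain
\[
 E+t_\rho\rightleftarrows C_{\rho,1}\rightleftarrows\cdots\rightleftarrows
 C_{\rho,l_\rho}\longrightarrow E+h_\rho
\]
with positive forward and nonnegative backward rate constants, or, if it is
enzyme-free, possibly by the direct reaction $t_\rho\to h_\rho$. Then
\textup{(P1)--(P3)} hold.
\end{proposition}
\begin{proof}
Let $c_\rho$ be the total concentration of the intermediates of $\rho$. Then
$\bar e$, and $x+Tc$ modulo $V$, are conserved, and the classes are compact.

Suppose the vector field agrees at two compatible positive states. The equations
of the intermediates show that the net fluxes through all links of a chain change
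by the same amount $z_\rho$. Solving backward from the last link, each
$\Delta c_{\rho,i}$ and $\Delta(e_{\sigma(\rho)}x^{t_\rho})$ is a positive
multiple of $z_\rho$. As in Lemma~\ref{lem:inj}, distinct states give a witness,
except that $w_\rho=0$ at direct reactions. The proof of
Lemma~\ref{lem:spect}(2) still applies, with $\mu_X$ now either zero or of the
sign of $-z_\rho$. So does the proof of Proposition~\ref{prop:suff}, which needs
at an enzyme-free reaction only that $w_\rho$ is zero or has the sign of
$z_\rho$. This proves (P3).

At a steady state, the same computation shows that each $c_{\rho,i}$ and
$e_{\sigma(\rho)}x^{t_\rho}$ is a positive multiple of the flux $J_\rho$, and
$MJ=0$. Lemma~\ref{lem:siphon} concerns only $\cH$, so the proof of
Proposition~\ref{prop:P123} gives (P1) and (P2).
\end{proof}

\section{Discussion}\label{sec:disc}
Theorem~\ref{thm:main} replaces the cycle hypothesis of~\cite{JN} by a necessary
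and sufficient one. Three questions are left open.

The first concerns hyperedges with $t_\rho=h_\rho$, which model binding without
conversion. Theorem~\ref{thm:general} decides unistationarity in their presence,
but we have not given an explicit list for that case.

The second is algorithmic. Apart from~\eqref{eq:T}, the conditions in
Theorem~\ref{thm:main} reduce to linear algebra and linear programming. We do not
know whether \eqref{eq:T} can be tested in polynomial time when $\dim\ker M=1$.

The third concerns stability, about which nothing is claimed here. Shared enzymes
can produce oscillations already on cycles, whereas cycles with distinct enzymes
are globally convergent \cite[Theorems~1.2 and~1.3]{JN}. It remains to determine
which circuits and squares have the latter property.

\begin{thebibliography}{99}
\bibitem{ADS} D.~Angeli, P.~De~Leenheer, and E.~D.~Sontag, A Petri net approach
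to the study of persistence in chemical reaction networks, \emph{Math. Biosci.}
210 (2007), 598--618.

\bibitem{BP} M.~Banaji and C.~Pantea, Some results on injectivity and
multistationarity in chemical reaction networks, \emph{SIAM J. Appl. Dyn. Syst.}
15 (2016), 807--869.

\bibitem{CFMW} C.~Conradi, E.~Feliu, M.~Mincheva, and C.~Wiuf, Identifying
parameter regions for multistationarity, \emph{PLoS Comput. Biol.} 13 (2017),
e1005751.

\bibitem{CF} G.~Craciun and M.~Feinberg, Multiple equilibria in complex chemical
reaction networks: I.~The injectivity property, \emph{SIAM J. Appl. Math.} 65
(2005), 1526--1546.

\bibitem{Fe} E.~Feliu, Injectivity, multiple zeros, and multistationarity in
reaction networks, \emph{Proc. R. Soc. A} 471 (2015), 20140530.

\bibitem{FW} E.~Feliu and C.~Wiuf, Enzyme-sharing as a cause of
multi-stationarity in signalling systems, \emph{J. R. Soc. Interface} 9 (2012),
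1224--1232.

\bibitem{JN} B.~Joshi and T.~D.~Nguyen, Substrate hypergraph cycles: unique
steady states and persistence for every enzyme assignment; oscillations enabled
by enzyme sharing, arXiv:2611.02523 (2026).

\bibitem{JRS} J.~J\'ulvez, L.~Recalde, and M.~Silva, On deadlock-freeness
analysis of autonomous and timed continuous mono-T-semiflow nets, \emph{Proc.
41st IEEE Conference on Decision and Control} (2002), 781--786.

\bibitem{MFR} S.~M\"uller, E.~Feliu, G.~Regensburger, C.~Conradi, A.~Shiu, and
A.~Dickenstein, Sign conditions for injectivity of generalized polynomial maps
with applications to chemical reaction networks and real algebraic geometry,
\emph{Found. Comput. Math.} 16 (2016), 69--97.

\bibitem{MHR} S.~M\"uller, J.~Hofbauer, and G.~Regensburger, On the bijectivity
of families of exponential/generalized polynomial maps, \emph{SIAM J. Appl.
Algebra Geom.} 3 (2019), 412--438.

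\bibitem{PD} M.~P\'erez Mill\'an and A.~Dickenstein, The structure of MESSI
biological systems, \emph{SIAM J. Appl. Dyn. Syst.} 17 (2018), 1650--1682.

\bibitem{SF} G.~Shinar and M.~Feinberg, Concordant chemical reaction networks,
\emph{Math. Biosci.} 240 (2012), 92--113.

\bibitem{TCS} E.~Teruel, J.~M.~Colom, and M.~Silva, Choice-free Petri nets: a
model for deterministic concurrent systems with bulk services and arrivals,
\emph{IEEE Trans. Syst. Man Cybern. A} 27 (1997), 73--83.
\end{thebibliography}

\end{document}
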